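\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{introquest}[introthm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}
\newcommand{\fra}{\mathfrak a}
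\newcommand{\frb}{\mathfrak b}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}

\begin{document}
\title{Locally complete intersection multigraded ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected locally complete intersection subscheme of codimension $c$ in a projective space is a complete intersection if it is stable under a torus of dimension at least $c+2$. The bound is optimal for every $c\ge 2$. The case of the full torus is the theorem of Terai and Yoshida on Stanley--Reisner ideals.

We also answer their question on Buchsbaum powers: a generically complete intersection ideal $I$ of a Cohen--Macaulay local ring $A$ is a complete intersection as soon as $A/I^\ell$ is Buchsbaum for one $\ell\ge 2e(A/I)+2$. This bound is optimal as well.
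\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field, $S=K[X_1,\dots,X_n]$ and $\frm=(X_1,\dots,X_n)$. A \textit{grading of rank $t$} on $S$ is a $\bbZ^t$-grading given by degrees $a_i=\deg X_i$ which span $\bbQ^t$. The standard grading has rank $1$. The fine grading, whose homogeneous ideals are the monomial ideals, has rank $n$.

An ideal is a \textit{complete intersection} if it is generated by a regular sequence. It is \textit{generically a complete intersection} if this holds after localization at each of its minimal primes. A standard graded ideal $I\subseteq S$ is \textit{locally a complete intersection} if $I_P$ is a complete intersection for all $P\in\Proj(S/I)$. We refer to \cite{BH,HS,SV} for background.

Terai and Yoshida \cite[Theorem 1.5]{TY} proved that the Stanley--Reisner ideal $I_\Delta$ of a connected complex $\Delta$ with $\dim\Delta\ge2$ is a complete intersection if it is locally one. Terai and Trung \cite{TT} found an analogue for matroids. Both proofs are combinatorial. In Section 1 we show that the first result needs neither monomials nor reducedness. What matters is that the rank of the grading is large compared with the height.

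\begin{introthm}[See also Theorem \ref{Main}]\label{Intro-Main}
Let $I\subsetneq\frm$ be a saturated ideal of height $c$ which is homogeneous for the standard grading and for a grading of rank $t\ge c+3$. If $\Proj(S/I)$ is connected and $I$ is locally a complete intersection, then $I$ is a complete intersection.

For every $c\ge 2$, the statement fails for $t=c+2$.
\end{introthm}

For $I=I_\Delta$ one has $t=n=c+\dim\Delta+1$, so $t\ge c+3$ is exactly the condition $\dim\Delta\ge2$. Over an algebraically closed field, the hypothesis on the grading holds in suitable coordinates whenever $\Proj(S/I)$ is stable under a torus of dimension at least $c+2$ in $\mathrm{PGL}_n$. Thus Theorem \ref{Intro-Main} gives the conclusion of Hartshorne's conjecture \cite{Ha2} for such subschemes, without assuming smoothness or characteristic zero. It also yields a criterion under Serre's condition $(S_2)$: in that case the complete intersection property can be tested in codimension $n-t+2$ (Corollary \ref{Serre}).

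The closest earlier results with a torus action concern vector bundles. Kaneyama \cite{Ka} and Klyachko \cite{Kl} showed that toric bundles of rank less than $N$ on $\mathbb P^N$ split, and Ilten and S\"uss \cite{IS} treated certain smaller tori; see also \cite{St}. A locally complete intersection subscheme need not be the zero scheme of a section of a bundle on the ambient space, so these results do not apply directly. We use the Kaneyama--Klyachko theorem to split the conormal bundle along one linear subspace. We then lift the splitting to equations by varying a one-parameter subgroup.

\vspace{2mm}
Section 2 concerns powers of ideals. Let $(A,\frm)$ be a Cohen--Macaulay local ring and let $I$ be generically a complete intersection. By Cowsik and Nori \cite{CN}, $I$ is a complete intersection if $A/I^\ell$ is Cohen--Macaulay for all large $\ell$. Terai and Yoshida \cite[Theorem 2.1]{TY} showed that for $I=I_\Delta$ it suffices that infinitely many powers be Buchsbaum. Terai and Trung \cite{TT} reduced this to one quasi-Buchsbaum power $\ell\ge3$ when $\dim\Delta\ge2$; for $\dim\Delta=1$ see \cite{MN}. Beyond Stanley--Reisner ideals, the following was asked in \cite[Question 2.11]{TY}.

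\begin{introquest}\label{Intro-Q}
Must a homogeneous, generically complete intersection ideal of $S$ be a complete intersection when all its powers are Buchsbaum?
\end{introquest}

The answer is yes, and one power is enough. A local ring $R$ is called \textit{$k$-Buchsbaum} if $\frm^kH^i_\frm(R)=0$ for all $i<\dim R$. For $k=0$ this means Cohen--Macaulay, and for $k=1$ quasi-Buchsbaum.

\begin{introthm}[See also Theorem \ref{Powers}]\label{Intro-Powers}
Let $I$ be a generically complete intersection ideal of a Cohen--Macaulay local ring $(A,\frm)$. Put $d=\dim A/I$, and let $e=e(A/I)$ be the multiplicity. The following conditions are equivalent:
\begin{enumerate}
\item $I$ is a complete intersection;
\item $A/I^\ell$ is Cohen--Macaulay for some $\ell\ge e+1$;
\item $A/I^\ell$ is Buchsbaum for some $\ell\ge 2(e+1)$;
\item $A/I^\ell$ is $k$-Buchsbaum for some $k\ge0$ and some $\ell\ge(kd+1)(e+1)$.
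\end{enumerate}
If $I\subseteq\frm^2$, then $\ell\ge e+1$ suffices in $(3)$.
\end{introthm}

The bounds in (2)--(4) are optimal for $d=1$, for every positive height and every $e$. We do not claim that (3) and (4) are optimal for each fixed $d>1$. For Stanley--Reisner ideals the bound of \cite{TT} is better than ours, and we do not know whether the dependence on $e$ can be removed when $A$ is regular (Question \ref{Q-regular}).

\section{Multigraded ideals which are locally complete intersection}

In this section $S$ carries a grading of rank $t$, and ``homogeneous'' refers to this grading. The degrees $a_i$ are arbitrary; some may be zero. We prove the following local statement.

\begin{thm}\label{Main}
Let $I\subseteq\frm$ be a homogeneous ideal. Put $R=(S/I)_\frm$ and $c=\height I_\frm$. Assume that
\begin{enumerate}
\item $\depth R>0$ and the punctured spectrum of $R$ is connected;
\item $I_P$ is a complete intersection for all primes $P$ with $I\subseteq P\subsetneq\frm$;
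\item $t\ge c+3$.
\end{enumerate}
Then $I_\frm$ is a complete intersection.
\end{thm}

An ideal as in Theorem \ref{Intro-Main} satisfies these hypotheses. So the first assertion of that theorem follows. The second is Example \ref{Segre}.

Until the end of the proof, we replace $S$ by its localization at the homogeneous elements outside $\frm$. All of these have degree $0$. Now $\frm$ contains every proper homogeneous ideal. Hence a finitely generated graded module $M$ satisfies Nakayama's lemma with respect to $\frm$, and $\bigcap_N\frm^NM=0$. Dimensions of quotients of $S$ are taken at $\frm$.

We may assume $c\ge1$. By (2), $\height I_P$ is locally constant on the punctured spectrum of $R$. By (1), it equals $c$ there and $I$ is unmixed. Since the Fitting ideals of $I$ are homogeneous, $I_P$ is generated by a regular sequence of length $c$ for every prime $P\ne\frm$ of $S$ containing $I$.

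For $G\subseteq[n]=\{1,\dots,n\}$, put
\[
\frp_G=(X_i : i\notin G),\qquad S_G=S/\frp_G,\qquad L_G=\Spec S_G\setminus\{\frm\}.
\]
We only use sets $G$ with $\sharp G\ge2$ such that the $a_i$ $(i\in G)$ lie in an open half-space. Then $S_G$ is a polynomial ring and $H^0(L_G,\calO)=S_G$. The higher cohomology of $\calO$ is spanned by the Laurent monomials whose exponents are all negative.

A \textit{graded bundle} on $L_G$ is a locally free sheaf which comes from a finitely generated graded $S_G$-module. It \textit{splits with type $(w_1,\dots,w_r)$} if its module of sections is free with a homogeneous basis of degrees $w_1,\dots,w_r$. If $I\subseteq\frp_G$, then $I/\frp_GI$ defines a graded bundle $\calE_G$ of rank $c$ on $L_G$.

The first part of the next lemma is Horrocks' criterion \cite{Ho}, and the second is the Kaneyama--Klyachko theorem. We include proofs valid over any field.

\begin{lemma}\label{Split}
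Let $\calE$ be a graded bundle of rank $r$ on $L_G$.
\begin{enumerate}
\item If $\calE|_{L_H}$ splits for some $H\subseteq G$ with $\sharp H\ge3$, then $\calE$ splits with the same type.
\item If the $a_i$ $(i\in G)$ are linearly independent and $r\le\sharp G-2$, then $\calE$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $M=H^0(L_G,\calE)$ is finitely generated and reflexive.

(1) We may assume $G=H\cup\{i\}$ with $i\notin H$. The module $H^1(L_G,\calE)$ has finite length. Multiplication by $X_i$ is surjective on it, since $H^1(L_H,\calE|_{L_H})=0$. So it is zero, and $M/X_iM=H^0(L_H,\calE|_{L_H})$ is free over $S_H$. Hence $M$ is free of the same type.

(2) We use induction on $r$, the case $r\le1$ being clear. Let $r\ge2$, so that $\sharp G\ge4$. For $i\in G$, the module $M/X_iM$ is torsion-free over $S_{G\setminus\{i\}}$. It decomposes according to the classes of its degrees modulo $V_i=\sum_{j\in G\setminus\{i\}}\bbQ a_j$.

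If two classes occur for some $i$, then $\calE|_{L_{G\setminus\{i\}}}$ is a direct sum of bundles of rank at most $r-1$. These split by induction, and (1) applies. Otherwise the degrees of the minimal generators of $M$ agree modulo every $V_i$, and hence are equal. A homogeneous relation among these generators is then a monomial times a $K$-linear relation. As $M$ is torsion-free, it is free.
\end{proof}

\begin{lemma}\label{Facet}
There is $F\subseteq[n]$ such that the $a_i$ $(i\in F)$ are linearly independent, $\sharp F\ge3$, $I\subseteq\frp_F$, and $\calE_F$ splits. If $w=(w_1,\dots,w_c)$ is its type, then the $w_j$ and the $a_i$ $(i\in F)$ together span $\bbQ^t$.
\end{lemma}

\begin{proof}
We may assume that $a_1,\dots,a_t$ form a basis of $\bbQ^t$. The image of $I$ in $K[X_1,\dots,X_t]$ is a monomial ideal, and the quotient has dimension at least $(n-c)-(n-t)=t-c$. Choose $F\subseteq[t]$ of maximal cardinality with $I\subseteq\frp_F$. Then $\sharp F\ge t-c\ge3$.

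Decompose $\calE_F$ according to the classes of degrees modulo $\sum_{i\in F}\bbQ a_i$. For $j\in[t]\setminus F$, the image of $I$ in $S_{F\cup\{j\}}$ is nonzero and lies in $(X_j)$. Let $b_j\ge1$ be maximal such that it lies in $(X_j^{b_j})$. We obtain a nonzero graded map
\[
I/\frp_FI\longrightarrow (X_j^{b_j})/(X_j^{b_j+1})\cong S_F(-b_ja_j).
\]
So the summand of $\calE_F$ belonging to the class of $b_ja_j$ has positive rank. These $t-\sharp F$ classes are distinct. Therefore every summand has rank at most
\[
c-(t-\sharp F-1)\le\sharp F-2,
\]
and $\calE_F$ splits by Lemma \ref{Split}(2). Each class $b_ja_j$ contains one of $w_1,\dots,w_c$, which proves the last assertion.
\end{proof}

Fix $F$ and $w$. Let $\Lambda$ be the space of linear forms on $\mathbb R^t$ that vanish on $w_1,\dots,w_c$. Then $\dim\Lambda\ge t-c\ge3$. Write $\bar a_i\in\Lambda^*$ for evaluation at $a_i$. By Lemma \ref{Facet}, the $\bar a_i$ $(i\in F)$ span $\Lambda^*$. Put
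\[
B(\lambda)=\{i\in[n] : \lambda(a_i)>0\},\qquad
\Omega=\{\lambda\in\Lambda : \sharp B(\lambda)\ge2\}.
\]
We call $\lambda\in\Omega$ \textit{good} if $I\subseteq\frp_{B(\lambda)}$ and $\calE_{B(\lambda)}$ splits with type $w$.

The \textit{$\lambda$-degree} of an element of degree $u$ is $\lambda(u)$. We write $M_{[k]}$ for the part of $\lambda$-degree $k$ of a graded module $M$. Since $\Lambda$ is defined over $\bbQ$, any $\lambda\in\Lambda$ can be replaced by an integral form in $\Lambda$ with the same signs on $a_1,\dots,a_n$.

\begin{lemma}\label{Start}
The set $\Omega$ is connected and contains a good element.
\end{lemma}

\begin{proof}
The set $\Omega$ is the union of the convex sets $C_{ij}=\{\bar a_i>0,\ \bar a_j>0\}$ with $i\ne j$. Call a set of indices \textit{independent} if the corresponding $\bar a_i$ are linearly independent. A nonempty $C_{ij}$ with $\{i,j\}$ dependent contains $C_{ik}$ for some independent pair $\{i,k\}$.

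Let $\{i,j\}$ and $\{i,k\}$ be independent pairs. If $\{i,j,k\}$ is independent, then $C_{ij}$ meets $C_{ik}$. If not, both meet $C_{il}$, where $\bar a_l$ is chosen outside the plane spanned by $\bar a_i,\bar a_j,\bar a_k$. Any two independent pairs are linked through independent pairs by exchanging one index at a time. Hence $\Omega$ is connected.

Choose an independent triple $H\subseteq F$ and $\lambda\in\Lambda$ with $H\subseteq B:=B(\lambda)$. Then $\calE_H$ splits with type $w$. Suppose that the image of $I$ in $S_B$ is nonzero. It lies in $\frp=\frp_HS_B$, and we take $b\ge1$ maximal such that it lies in $\frp^b$. This gives a nonzero graded map from $H^0(L_H,\calE_H)$ to the free $S_H$-module $\frp^b/\frp^{b+1}$. But the source is generated in $\lambda$-degree $0$, while the target lives in positive $\lambda$-degrees. This contradiction shows that $I\subseteq\frp_B$. By Lemma \ref{Split}(1), $\lambda$ is good.
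\end{proof}

The next lemma produces the equations. Its use of weights to kill cohomology is of the kind familiar from Teleman's quantization theorem \cite{Te}.

\begin{lemma}\label{Key}
Let $\lambda$ be good. Put $B=B(\lambda)$, $\frn=(X_i:i\in B)$ and $J=I:\frn^\infty$. There are $f_1,\dots,f_c\in J$, homogeneous of degrees $w_1,\dots,w_c$, such that
\begin{enumerate}
\item $(f_1,\dots,f_c)_P=I_P$ for all $P\in L_B$;
\item $(f_1,\dots,f_c)$ contains all elements of $J$ of degrees $w_1,\dots,w_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is integral. Let $\bz$ be the sequence of the variables $X_i$ with $i\notin B$. They all have $\lambda$-degree at most $0$. Put $U=\Spec S\setminus V(\frn)$. Then $U\cap V(\bz)=L_B$, and $H^0(U,\widetilde I)=J$ because $\sharp B\ge2$. All cohomology is computed from the cover $\{X_i\ne0\}_{i\in B}$, and so it is graded.

For $q\ge1$ and a finitely generated graded module $M$, the group $H^q(U,\widetilde M)_{[k]}$ is finitely generated over the Noetherian ring $S_{[0]}$, and it vanishes for $k\gg0$. Indeed, for $M=S$ the higher cohomology is spanned by monomials with negative exponents in the $X_i$ $(i\in B)$ and nonnegative exponents in $\bz$. The general case follows by descending induction on $q$, using graded free covers.

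Let $\calK$ be the Koszul complex of $\bz$ with coefficients in $\widetilde I|_U$. Along $L_B$, the ideal $I$ is locally generated by a regular sequence contained in $(\bz)$. Hence the homology sheaves of $\calK$ are
\[
\Tor_p(\widetilde I,\calO_{L_B})\cong\Tor_{p+1}(\calO/\widetilde I,\calO_{L_B})\cong\textstyle\bigwedge^{p+1}\calE_B\qquad(p\ge0).
\]
The last isomorphism is given by the product in the Tor algebra, so it is graded. These sheaves are free with bases of $\lambda$-degree $0$. Their higher cohomology therefore lies in negative $\lambda$-degrees. It follows that, for $k\ge0$,
\begin{equation}\label{Hyper}
\mathbb H^q(U,\calK)_{[k]}=0\quad(q\ge1),\qquad
\mathbb H^0(U,\calK)_{[k]}\cong H^0(L_B,\calE_B)_{[k]}.
\end{equation}

Now consider the spectral sequence
\[
H_p\bigl(\bz;H^q(U,\widetilde I)\bigr)\Longrightarrow\mathbb H^{q-p}(U,\calK).
\]
In $\lambda$-degree $k$, the Koszul complex of $\bz$ on a graded module $N$ involves only the $N_{[k']}$ with $k'\ge k$. Suppose that $H^q(U,\widetilde I)_{[k]}\ne0$ for some $q\ge1$ and $k\ge0$. Choose such a pair with $q$ maximal, and then with $k$ maximal. Put $N=H^q(U,\widetilde I)$. By the choice of $q$,
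\[
(N/\bz N)_{[k]}\cong\mathbb H^q(U,\calK)_{[k]}=0.
\]
By the choice of $k$, we get $N_{[k]}=\sum zN_{[k]}$, where $z$ runs over the members of $\bz$ of $\lambda$-degree $0$. This contradicts the graded Nakayama lemma over $S_{[0]}$.

Thus only the row $q=0$ contributes in $\lambda$-degrees $k\ge0$. By \eqref{Hyper}, the natural map
\[
(J/\bz J)_{[k]}\longrightarrow H^0(L_B,\calE_B)_{[k]}
\]
is bijective for all $k\ge0$. Lift a homogeneous basis of $\calE_B$ to $f_1,\dots,f_c\in J$. Nakayama's lemma gives (1). Moreover, $J'=\bigoplus_{k\ge0}J_{[k]}$ satisfies $J'\subseteq(f_1,\dots,f_c)+\sum_{z\in\bz}zJ'$. Iterating, we get $J'\subseteq(f_1,\dots,f_c)+\frm^N$ for every $N$. This proves (2).
\end{proof}

By (2), the ideal $\fra(\lambda)=(f_1,\dots,f_c)$ depends only on $B(\lambda)$.

\begin{lemma}\label{Move}
Every $\lambda\in\Omega$ is good, and $\fra(\lambda)$ is independent of $\lambda$.
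\end{lemma}

\begin{proof}
Let $\lambda,\lambda'\in\Omega$ satisfy $B:=B(\lambda)\subseteq B':=B(\lambda')$. This holds for all $\lambda'$ close to $\lambda$. By Lemma \ref{Start}, it is enough to show that $\lambda$ is good if and only if $\lambda'$ is, and that $\fra(\lambda)=\fra(\lambda')$ in this case.

If $\lambda'$ is good, then so is $\lambda$, by restriction. Conversely, let $\lambda$ be good, with $f_1,\dots,f_c$ as in Lemma \ref{Key}. Each $f_j$ has $\lambda'$-degree $0$, so its image in $S_{B'}$ is a constant. It vanishes on $L_B$, and therefore $f_j\in\frp_{B'}$.

Let $Z\subseteq\Spec S_{B'}$ be the locus where the localizations of the $S$-ideals $I$ and $\fra(\lambda)$ differ. It is defined by a homogeneous ideal and meets $\Spec S_B$ at most in the origin. So its codimension in $\Spec S_{B'}$ is at least $\sharp B\ge2$. In particular $I\subseteq\frp_{B'}$, and the $f_j$ form a basis of $\calE_{B'}$ outside $Z$. A basis of a vector bundle on a regular scheme extends across a closed set of codimension at least two. Hence $\lambda'$ is good.

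Let $f'_1,\dots,f'_c$ be given by Lemma \ref{Key} for $\lambda'$. They lie in $I:(X_i:i\in B)^\infty$. By Lemma \ref{Key}(2), we can write $f'_j=\sum_kg_{jk}f_k$ with $g_{jk}$ homogeneous of degree $w_j-w_k$. Then $\det(g_{jk})$ has degree $0$. Its image in $S_B$ is nonzero, since both systems are bases of $\calE_B$. This image is a constant, so the determinant is a unit. Thus $\fra(\lambda)=\fra(\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\fra=(f_1,\dots,f_c)\subseteq\frm$ be the common value of the $\fra(\lambda)$. We may take the $f_j$ to be polynomials. Put
\[
\frq=(X_i:\bar a_i\ne0),\qquad M=(I+\fra)/(I\cap\fra),\qquad d=n-c\ge3.
\]

\textbf{Claim 1.} $\Supp M\subseteq V(\frq)$.

If $\bar a_i\ne0$, there is an integral $\lambda\in\Omega$ with $i\in B(\lambda)$. Let $\bz$ consist of the variables outside $B(\lambda)$. By Lemma \ref{Key}(1), $M/\bz M$ has finite length. So for some $k_0$, the part $M'=\bigoplus_{k\ge k_0}M_{[k]}$ lies in $\bz M$, and hence in $\sum_{z\in\bz}zM'$. Therefore $M'\subseteq\bigcap_N\frm^NM=0$. Since $\lambda(a_i)>0$, the variable $X_i$ is nilpotent on $M$.

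\textbf{Claim 2.} $\dim S/(\fra+\frq)\le\dim S/\fra-2$.

Fix $\lambda\in\Omega$. Let $\frq'$ be generated by the variables of $\frq$ outside $B(\lambda)$. A monomial of $f_j$ has $\lambda$-degree $0$. So if it involves a variable from $B(\lambda)$, it also involves a variable of negative $\lambda$-degree, and it lies in $\frq'$. Thus, modulo $\frq'$, the $f_j$ do not involve the variables from $B(\lambda)$. This gives
\[
\dim S/\fra\ge\dim S/(\fra+\frq')=\dim S/(\fra+\frq)+\sharp B(\lambda),
\]
which proves the claim.

By Claim 2, a minimal prime of $\fra$ of maximal dimension does not contain $\frq$. By Claim 1 it is a minimal prime of $I$. Hence $\fra$ is a complete intersection of height $c$. It is unmixed, so none of its associated primes contains $\frq$. Claim 1 now gives $I\subseteq\fra$.

Suppose that $I\ne\fra$. Since $I$ is unmixed, $Z=\Supp(\fra/I)$ is a nonempty union of components of $V(I)$. We have $V(I)=V(\fra)\cup Z$, and $\dim(V(\fra)\cap Z)\le d-2$ by the two claims. As the punctured spectrum of $R$ is connected, $V(\fra)\cap Z$ has a generic point $P\subsetneq\frm$. Then $R_P$ is Cohen--Macaulay of dimension at least $2$, and its punctured spectrum is disconnected. This is impossible, because a local ring of depth at least $2$ has a connected punctured spectrum \cite{Ha1}. Hence $I=\fra$.
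\end{proof}

From now on, $S$ is again the polynomial ring. For Stanley--Reisner ideals, where $t=n$, the next statement is the criterion by one-dimensional links in \cite[Corollary 1.10]{TY}.

\begin{cor}\label{Serre}
Let $I$ be homogeneous for a grading of rank $t$, and assume that $S/I$ satisfies $(S_2)$. If $I_P$ is a complete intersection whenever $\dim(S/I)_P\le n-t+2$, then it is a complete intersection for every prime $P\supseteq I$.
\end{cor}

\begin{proof}
Suppose not, and let $P\supseteq I$ be minimal such that $I_P$ is not a complete intersection. Then $P$ is homogeneous, because the Fitting ideals and the minimal primes of $I$ are. Put $c=\height I_P$. By assumption, $\height P\ge c+n-t+3$.

Let $G=\{i:X_i\notin P\}$, and let $\rho$ be the rank of $\{a_i:i\in G\}$. In a graded domain, nonzero homogeneous elements with linearly independent degrees are algebraically independent. Hence $\rho\le\dim S/P$, and
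\[
t-\rho\ge t-n+\height P\ge c+3.
\]

Choose $H\subseteq G$ such that the $X_i$ $(i\in H)$ form a transcendence basis of $S/P$. Let $K'$ be an algebraic closure of $K(X_i:i\in H)$, and let $P'$ be a maximal ideal of $S'=K'[X_i:i\notin H]$ lying over $P$. Grade $S'$ by the quotient of $\bbZ^t$ by the saturation of $\sum_{i\in G}\bbZ a_i$. This grading has rank $t-\rho$, and $IS'$ is homogeneous. After translating the variables indexed by $G\setminus H$, which have degree $0$, the ideal $P'$ is generated by the variables.

The map $S_P\to S'_{P'}$ is flat with zero-dimensional fibers. So $(S'/IS')_{P'}$ has depth at least $2$, and $IS'$ is a complete intersection on its punctured spectrum. By Theorem \ref{Main}, $IS'_{P'}$ is a complete intersection. Then so is $I_P$, a contradiction.
\end{proof}

For instance, a toric ideal of height $c$ is homogeneous for a grading of rank $n-c$. If its quotient ring satisfies $(S_2)$, then the complete intersection property can be tested in codimension $c+2$, however large $n$ is.

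\begin{exam}\label{Segre}
Let $c\ge2$, and let $I$ be the ideal of $2$-minors of a generic $2\times(c+1)$ matrix. It has height $c$, and the grading by rows and columns has rank $t=c+2$. The scheme $\Proj(S/I)=\mathbb P^1\times\mathbb P^c$ is smooth and connected, but $I$ needs $\binom{c+1}2>c$ generators. So the bound in Theorem \ref{Intro-Main} is optimal. Since $\dim S/I=n-t+2$, the bound in Corollary \ref{Serre} is optimal too.

Further examples with $t=c+2$ are the Grassmannian $G(2,5)\subseteq\mathbb P^9$ and the long paths and polygons of \cite{TY}. We do not classify the case $t=c+2$.
\end{exam}

\begin{remark}
One may try to lower $t$ by assuming that $\dim S/I$ is large compared with $c$. Take a smooth variety of codimension $2$, and adjoin $c-2$ new variables to both the ring and the ideal. This gives height $c$ and a grading of rank $c-1$. Thus such a result for $t\ge c-1$ would already contain Hartshorne's conjecture for codimension $2$ in large dimension.
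\end{remark}

\section{Buchsbaumness of powers for generically complete intersection ideals}

In this section $(A,\frm)$ is a Cohen--Macaulay local ring, and $I$ is an ideal which is generically a complete intersection but is not a complete intersection. Put $c=\height I$, $d=\dim A/I$ and $e=e(A/I)$. Note that $d\ge1$. We prove a statement which is more precise than Theorem \ref{Intro-Powers}.

\begin{thm}\label{Powers}
Let $\ell\ge1$. Put $j=\lfloor\ell/(e+1)\rfloor$ and $\fra_i=\Ann_AH^i_\frm(A/I^\ell)$. Then
\[
I^j\not\subseteq\frm\,\fra_0\fra_1\cdots\fra_{d-1}.
\]
If $A/I^\ell$ is Buchsbaum, then $I^j\not\subseteq\frm^2$.
\end{thm}

Passing to $A[T]_{\frm A[T]}$ preserves the hypotheses, the numbers $c,d,e$ and the Buchsbaum property \cite[Chapter I, \S2]{SV}. So we assume that $k_A=A/\frm$ is infinite.

We use the following facts from \cite[Chapter 8]{HS}. The analytic spread of $I$ lies between $c$ and $\dim A$, and it is the number of generators of a minimal reduction. These generators are \textit{analytically independent}: if $\Phi$ is a form of degree $r$ over $A$ which is nonzero modulo $\frm$, then its value at the generators does not lie in $\frm I^r$. Finally, a complete intersection ideal has no proper reduction.

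We first treat the case $d=1$, where we write $I^{(r)}=I^r:\frm^\infty$.

\begin{lemma}\label{Norm}
Assume $d=1$. Then a minimal reduction of $I$ has $c+1$ generators $f_0,\dots,f_c$. There is a form $\Phi\in A[T_0,\dots,T_c]$ of degree $m\le e$ which is nonzero modulo $\frm$ and satisfies $\Phi(f_0,\dots,f_c)\in I^{(m+1)}$.
\end{lemma}

\begin{proof}
The first step is the argument of \cite{CN}. Any reduction of $I$ agrees with $I$ at the minimal primes of $I$. A reduction with $c$ generators would be a complete intersection, hence unmixed, hence equal to $I$. So the analytic spread is $c+1$.

The ring $R=A/I^{(1)}$ is Cohen--Macaulay of dimension one and multiplicity $e$. Let $Q$ be its total ring of fractions. The $Q$-module $I/I^2\otimes_AQ$ is free of rank $c$ and is generated by $f_0,\dots,f_c$. As $Q$ is Artinian, there is a relation $\sum_i\alpha_if_i=0$ in this module, with $\alpha_i\in R$ generating the unit ideal of $Q$.

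Let $(a)$ be a principal reduction of $(\alpha_0,\dots,\alpha_c)R$. Put
\[
R'=R[\alpha_0/a,\dots,\alpha_c/a]\subseteq Q,\qquad
\beta=\sum_i(\alpha_i/a)T_i\in R'[T].
\]
The coefficients of $\beta$ generate the unit ideal of $R'$. Also, $R'$ is a finite Cohen--Macaulay $R$-module of multiplicity $e$. So it has minimal generators $u_1,\dots,u_m$ with $m\le e$.

Write $\beta u_r=\sum_s\varphi_{rs}u_s$ with linear forms $\varphi_{rs}\in A[T]$, and put $\Phi=\det(\varphi_{rs})$. Modulo $\frm$, this is the determinant of multiplication by $\beta$ on the free $k_A[T]$-module $(R'/\frm R')[T]$. A polynomial whose coefficients generate the unit ideal is a nonzerodivisor. Hence $\Phi$ is nonzero modulo $\frm$.

Multiplying by the adjugate matrix gives $\Phi u_s\in\beta R'[T]$ for all $s$. Therefore the image of $\Phi$ in $Q[T]$ is a multiple of $\beta$. The map $Q[T]\to\bigoplus_rI^r/I^{r+1}\otimes_AQ$ with $T_i\mapsto f_i$ kills $\beta$, and so it kills $\Phi$. This means that $\Phi(f_0,\dots,f_c)\in I^{(m+1)}$.
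\end{proof}

\begin{prop}\label{Dimone}
Assume $d=1$. With the notation of Theorem \ref{Powers}, we have $I^j\not\subseteq\frm\fra_0$.
\end{prop}

\begin{proof}
Since $j(m+1)\le\ell$, we can form
\[
h=\Phi(f_0,\dots,f_c)^j\,f_0^{\,\ell-j(m+1)}\in I^{(\ell)}.
\]
Then $\fra_0h\subseteq I^\ell$. If $I^j\subseteq\frm\fra_0$, it follows that $f_0^jh\in\frm I^\ell$. But $f_0^jh$ is the value of the form $\Phi^jT_0^{\ell-jm}$, which has degree $\ell$ and is nonzero modulo $\frm$. This contradicts analytic independence.
\end{proof}

\begin{lemma}\label{Cut}
There is a system of parameters $x_1,\dots,x_d$ of $A/I$ with the following properties. If $\bx=x_1,\dots,x_{d-1}$, then $\bar A=A/(\bx)$ is Cohen--Macaulay, the ideal $I\bar A$ is generically a complete intersection but is not a complete intersection, and $e(\bar A/I\bar A)=e$.
\end{lemma}

\begin{proof}
The closed set $W=V(I+\Fitt_c(I))$ consists of the primes containing $I$ at which $I$ needs more than $c$ generators. It contains no prime of height $c$, so $\dim W\le d-1$. For sufficiently general $x_1,\dots,x_d\in\frm$, the sequence $\bx$ is $A$-regular, $W\cap V(\bx)=\{\frm\}$, and $(x_1,\dots,x_d)$ is a reduction of $\frm$ modulo $I$.

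Let $P$ be a minimal prime of $I+(\bx)$. It has height $c+d-1$ and does not lie in $W$. So $I_P$ has $c$ generators, and these form a regular sequence together with $\bx$. Thus $I\bar A$ is generically a complete intersection, and $\bx$ is regular on $(A/I)_P$. The associativity formula gives
\begin{align*}
e=e(x_1,\dots,x_d;A/I)&=\sum_Pe\bigl(\bx;(A/I)_P\bigr)\,e(x_d;A/P)\\
&=\sum_P\length(\bar A/I\bar A)_P\cdot e(x_d;A/P)=e(\bar A/I\bar A).
\end{align*}

Suppose that $I\bar A$ is a complete intersection. Then $I+(\bx)=\frb+(\bx)$ for an ideal $\frb\subseteq I$ with $c$ generators, and $A/\frb$ is Cohen--Macaulay of dimension $d$. For each $P$ as above, $I_P\cap(\bx)_P=(\bx)I_P$, so $I_P=\frb_P$ by Nakayama's lemma. Hence $\Supp(I/\frb)\cap V(\bx)\subseteq\{\frm\}$, and $\dim I/\frb\le d-1$. As $A/\frb$ is unmixed, we get $I=\frb$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Powers}]
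Put $D=A/I^\ell$, and take $x_1,\dots,x_d$ as in Lemma \ref{Cut}. For $N\gg0$,
\[
H^0_\frm(\bar A/I^\ell\bar A)=(\bx D:_Dx_d^N)/\bx D.
\]
By Schenzel's theorem \cite[Section 8.1]{BH}, the product $\fra_0\cdots\fra_{d-1}$ kills $(y_1,\dots,y_{d-1})D:y_d$ modulo $(y_1,\dots,y_{d-1})D$ for every system of parameters $y_1,\dots,y_d$ of $D$. If $D$ is Buchsbaum, then $\frm$ kills this quotient, since every system of parameters is a weak sequence \cite{SV}. Both assertions now follow from Proposition \ref{Dimone}, applied to $I\bar A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Intro-Powers}]
All powers of a complete intersection ideal are Cohen--Macaulay, so (1) implies the other conditions. Suppose that (1) fails. If $A/I^\ell$ is $k$-Buchsbaum, Theorem \ref{Powers} gives $I^j\not\subseteq\frm^{kd+1}$. Hence $j\le kd$, that is, $\ell<(kd+1)(e+1)$. This excludes (2) and (4). If $A/I^\ell$ is Buchsbaum, then $j\le1$, and $j=0$ when $I\subseteq\frm^2$.
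\end{proof}

This answers Question \ref{Intro-Q}, even with ``quasi-Buchsbaum'' in place of ``Buchsbaum''; compare \cite[Question 2.10]{TY}.

Goto and Takayama \cite{GT} characterized pure locally complete intersection complexes by the condition (FLC) on all powers, that is, by the finite length of the local cohomology below the top degree. Our two theorems give the following version for general ideals.

\begin{cor}
Let $I\subseteq S$ be a standard graded, generically complete intersection ideal with $\dim S/I\ge1$. Assume that $S/I^\ell$ has \textup{(FLC)} for some $\ell>e(S/I)$. Then $I$ is locally a complete intersection. If moreover $\Proj(S/I)$ is connected and $I$ is homogeneous for a grading of rank at least $\height I+3$, then the saturation of $I$ is a complete intersection.
\end{cor}

\begin{proof}
By (FLC), the ring $S/I$ is equidimensional and $(S/I^\ell)_P$ is Cohen--Macaulay for all $P\in\Proj(S/I)$. By \cite[(40.1)]{Na}, we have $e((S/I)_P)\le e(S/I)$. Apply Theorem \ref{Intro-Powers} to $I_P$, and then Theorem \ref{Intro-Main} to the saturation.
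\end{proof}

\begin{exam}\label{Veronese}
Fix $c,e\ge1$. Let $C$ be the $(e+1)$-st Veronese subring of $K[s,u]$, with its standard grading, and put $\frp=(s^{e+1},s^eu)C$. Let $A$ be the localization of $C[Y_1,\dots,Y_{c-1}]$ at its homogeneous maximal ideal, and let $I=(\frp,Y_1,\dots,Y_{c-1})A$. Then $I$ has height $c$ and needs $c+1$ generators. It is generically a complete intersection, and $A/I$ has dimension $1$ and multiplicity $e$.

The saturation of $\frp^r$ is spanned by the monomials of $C$ that are divisible by $s^{er}$, and $\frp^r$ is its part of degree at least $r$. So $H^0_\frm(C/\frp^r)$ lives in the degrees from $r-\lfloor r/(e+1)\rfloor$ to $r-1$. As a $C$-module,
\[
C[Y]/(\frp,Y)^\ell=\bigoplus_{|\alpha|<\ell}Y^\alpha\,C/\frp^{\ell-|\alpha|}.
\]
Hence $H^0_\frm(A/I^\ell)$ lives in the degrees from $\ell-j$ to $\ell-1$, and it is killed by $\frm^j$.

Thus $A/I^\ell$ is $k$-Buchsbaum for all $\ell<(k+1)(e+1)$. In particular, $A/I^e$ is Cohen--Macaulay and $A/I^{2e+1}$ is Buchsbaum. So the bounds in (2)--(4) of Theorem \ref{Intro-Powers} are optimal for $d=1$. Adjoining variables to $A$ shows that the bound in (2) is optimal for every $d\ge1$.
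\end{exam}

\begin{exam}
Let $I=(X_1X_2,X_1X_3,X_2X_3)\subseteq K[X_1,X_2,X_3]$. Here $d=1$, $e=3$ and $I\subseteq\frm^2$. The ideal $I^{(3)}$ begins in degree $5$, and $I^3$ is its part of degree at least $6$. So $S/I^3$ is Buchsbaum. Hence $e+1$ cannot be replaced by $e$ in the last assertion of Theorem \ref{Intro-Powers}, even in a polynomial ring.
\end{exam}

The rings in Example \ref{Veronese} are singular. For a one-dimensional prime $P$ of a regular local ring, it has been asked whether the equalities $P^{(r)}=P^r$ for $r\le\height P$ force equality for all $r$. Hosry, Kim and Validashti \cite{HKV} gave evidence from monomial curves and from rings of small multiplicity. Our method does not settle this question or the following variant.

\begin{quest}\label{Q-regular}
When $A$ is regular, can the bounds on $\ell$ in conditions (2) and (3) of Theorem \ref{Intro-Powers} be chosen to depend only on the height of $I$?
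\end{quest}

\begin{thebibliography}{HKV}
\bibitem[BH]{BH} W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, Cambridge Univ. Press, 1993.
\bibitem[CN]{CN} R. C. Cowsik and M. V. Nori, \textit{On the fibres of blowing up}, J. Indian Math. Soc. \textbf{40} (1976), 217--222.
\bibitem[GT]{GT} S. Goto and Y. Takayama, \textit{Stanley--Reisner ideals whose powers have finite length cohomologies}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2355--2364.
\bibitem[Ha1]{Ha1} R. Hartshorne, \textit{Complete intersections and connectedness}, Amer. J. Math. \textbf{84} (1962), 497--508.
\bibitem[Ha2]{Ha2} R. Hartshorne, \textit{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.
\bibitem[Ho]{Ho} G. Horrocks, \textit{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. \textbf{14} (1964), 689--713.
\bibitem[HKV]{HKV} A. Hosry, Y. Kim and J. Validashti, \textit{On the equality of ordinary and symbolic powers of ideals}, arXiv:1304.5833.
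\bibitem[HS]{HS} C. Huneke and I. Swanson, \textit{Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.
\bibitem[IS]{IS} N. Ilten and H. S\"uss, \textit{Equivariant vector bundles on $T$-varieties}, arXiv:1305.0024.
\bibitem[Ka]{Ka} T. Kaneyama, \textit{Torus-equivariant vector bundles on projective spaces}, Nagoya Math. J. \textbf{111} (1988), 25--40.
\bibitem[Kl]{Kl} A. A. Klyachko, \textit{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), 337--375.
\bibitem[MN]{MN} N. C. Minh and Y. Nakamura, \textit{Buchsbaumness of ordinary powers of two-dimensional square-free monomial ideals}, J. Algebra \textbf{327} (2011), 292--306.
\bibitem[Na]{Na} M. Nagata, \textit{Local rings}, Interscience, 1962.
\bibitem[St]{St} D. Stapleton, \textit{A noncombinatorial proof that toric rank $2$ bundles on projective space split}, arXiv:2001.11075.
\bibitem[SV]{SV} J. St\"uckrad and W. Vogel, \textit{Buchsbaum rings and applications}, Springer, 1986.
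\bibitem[Te]{Te} C. Teleman, \textit{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.
\bibitem[TT]{TT} N. Terai and N. V. Trung, \textit{Cohen--Macaulayness of large powers of Stanley--Reisner ideals}, Adv. Math. \textbf{229} (2012), 711--730.
\bibitem[TY]{TY} N. Terai and K. Yoshida, \textit{Locally complete intersection Stanley--Reisner ideals}, Illinois J. Math. \textbf{53} (2009), 413--429; arXiv:0901.3899.
\end{thebibliography}
\end{document}
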